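\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\qed}{\hspace*{\fill}$\Box$}

\begin{document}

\title{{\bf Two contractible edges in DFS trees: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge of a $3$-connected graph is {\em contractible} if contracting it leaves the graph $3$-connected.
Kriesell and Schmidt proved that, apart from $K_4$, the prism, and the prism with one extra edge,
a $3$-connected graph has at least two contractible edges in each of its DFS trees.
We give a short, self-contained proof, in which one extremal choice in the tree order replaces the analysis of atoms and of two kinds of ends.
\end{abstract}

\section{Introduction}

We consider finite simple graphs and use the notation of~\cite{Diestel}.
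For a set $F$ of vertices, $N(F)$ is the set of vertices outside $F$ with a neighbor in $F$.
An edge $e$ of a $3$-connected graph $G$ is {\em contractible} if $G/e$ is $3$-connected.
If $G \not\cong K_4$, then $e$ is noncontractible exactly when both its endvertices belong to a separating set of three vertices.
In a spanning tree $Q$ with root $r$, we write $u \leq v$ if $u$ lies on the $r,v$-path of $Q$, and $u<v$ if moreover $u \neq v$.
The tree is a {\em DFS tree} of $G$ if the endvertices of every edge of $G$ are comparable in this order.

By a theorem of {\sc Tutte}~\cite{Tutte}, every $3$-connected graph other than $K_4$ has a contractible edge;
see~\cite{Survey} for the many refinements.
A spanning tree may miss all contractible edges, as the spokes of a wheel do.
{\sc Elmasry}, {\sc Mehlhorn}, and {\sc Schmidt}~\cite{EMS} showed that, except in $K_4$, this cannot happen to a DFS tree,
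and {\sc Kriesell} and {\sc Schmidt} strengthened their result to the following.

\begin{theorem}\emph{\cite[Theorem 1]{KS}}
\label{T1}
Let $G$ be a $3$-connected graph that is not isomorphic to $K_4$, to the prism $K_3 \times K_2$, or to the prism with one edge added.
Then each DFS tree of $G$ has two or more contractible edges.
\end{theorem}

The exceptions are necessary, and the number two is attained by infinitely many graphs~\cite[Figure 1]{KS}.

The proof in~\cite{KS} builds on {\sc Mader}'s theory of fragments and atoms~\cite{Mader}.
It studies minimal fragments with respect to the edges of the tree, then minimal fragments with respect to the tree edges leaving those,
and finishes with a case analysis involving the position of the root.
That machinery also gives results on $k$-connected graphs for $k>3$, which we do not treat here.

Our proof of Theorem~\ref{T1} relies on none of these results, but its first step follows earlier work.
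Looking into a minimal fragment is the idea of {\sc Thomassen}'s proof of {\sc Tutte}'s theorem~\cite{Thomassen},
and intersecting two fragments is the basic tool of~\cite{Mader}.
Lemma~\ref{L1} is folklore. Lemma~\ref{L2} is essentially the case $k=3$ of~\cite[Theorem 7]{KS}, together with a description of the resulting vertex of degree $3$
as in~\cite[Section 4]{KS}; vertices of degree $3$ are prominent in~\cite{EMS}, too.
We prove both lemmas in Section~\ref{S2}.
The shortcut is in Section~\ref{S3}: among these vertices we choose one whose highest neighbor is as far from the root as possible.
In Section~\ref{S4} this is applied to a separating set containing the edge at the root, and the exceptional graphs can be read off.

\section{Noncontractible edges in spanning trees}
\label{S2}

From now on, $G \not\cong K_4$ is a $3$-connected graph and $Q$ is a spanning tree of $G$.
A {\em $Q$-cut} is a separating set $T$ of three vertices that contains both endvertices of an edge of $Q$.
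A {\em fragment} is a union $F$ of some, but not all, components of $G-T$, where $T$ is a $Q$-cut;
we regard components as vertex sets, require $F \neq \emptyset$, and put $\overline{F}:=V(G) \setminus (F \cup T)$.
A fragment is {\em bad} if no contractible edge of $Q$ has an endvertex in it. A fragment contained in a bad fragment is bad.

As $G$ is $3$-connected, each vertex of a separating set $T$ of size $3$ has a neighbor in each component of $G-T$.
For $F$ and $T$ as above, this gives $N(F)=T$, and
\begin{equation}
\label{E1}
\text{every set that separates two vertices of $T$ meets $\overline{F}$,}
\end{equation}
since these two vertices are joined by a path with interior in $\overline{F}$.
If $X$ is another fragment and $S:=N(X)$, then clearly
\begin{equation}
\label{E2}
N(F \cap X) \subseteq (F \cap S) \cup (T \cap S) \cup (T \cap X).
\end{equation}
If $F \cap X \neq \emptyset$, then the right hand side separates $F \cap X$ from $\overline{F}$, so it has at least three vertices.
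If it has exactly three, among them both endvertices of an edge of $Q$, then $F \cap X$ is a fragment.

\begin{lemma}
\label{L1}
If $N(c)=\{x,y,z\}$ and $xy \in E(G)$, then $cz$ is contractible.
\end{lemma}

{\bf Proof.}
Otherwise $c$ and $z$ lie in a separating set $T$ of size $3$, and $c$ has neighbors in two components of $G-T$.
These neighbors must be $x$ and $y$, but $x$ and $y$ are adjacent.
\qed

\medskip

Let us call a vertex $c$ a {\em tip} if there are vertices $x,y,z,w$ such that
\begin{itemize}
\item[(i)] $c$ has degree $3$ in $G$, and $N(c)=\{x,y,z\}$,
\item[(ii)] $cy$ is the only edge of $Q$ at $c$, and $xy \in E(Q)$,
\item[(iii)] $x$ and $z$ lie in different components of $G-S$, where $S:=\{c,y,w\}$.
\end{itemize}
With a tip $c$ we always fix such $x,y,z,w,S$, and we denote by $X$ the component of $G-S$ containing $x$.
Since $cy \in E(Q)$, the set $X$ is a fragment.

\begin{lemma}
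\label{L2}
Every bad fragment contains a tip.
\end{lemma}

{\bf Proof.}
It suffices to consider a bad fragment $F$ that contains no smaller fragment. Let $T:=N(F)$, and take $cy \in E(Q)$ with $c \in F$ and $y \in T$.
As $F$ is bad, there is a $Q$-cut $S=\{c,y,w\}$.

Every component of $G-S$ meets $T$: it contains a neighbor of $c$, so otherwise it would be a fragment inside $F \setminus \{c\}$.
Hence $G-S$ has exactly two components $X$ and $Z$, and $T=\{x,y,z\}$ with $x \in X$ and $z \in Z$.
By~(\ref{E1}), $w \in \overline{F}$. Now~(\ref{E2}) gives
\[
N(F \cap X) \subseteq \{c,y,x\} \quad\text{and}\quad N(F \cap Z) \subseteq \{c,y,z\},
\]
so both $F \cap X$ and $F \cap Z$ are empty by the minimality of $F$. Thus $F=\{c\}$ and $N(c)=\{x,y,z\}$.

The $Q$-cut $T$ spans an edge of $Q$. As $x$ and $z$ are nonadjacent, we may assume by symmetry that this edge is $xy$.
Then $cx \notin E(Q)$ because $Q$ has no cycle, and $cz \notin E(Q)$ because $cz$ is contractible by Lemma~\ref{L1} and $F$ is bad.
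So $c$ is a tip.
\qed

\section{Noncontractible edges in DFS trees}
\label{S3}

Now let $Q$ be a DFS tree with root $r$. Then the vertices that come with a tip appear in a fixed order.

\begin{lemma}
\label{L3}
If $c \neq r$ is a tip, then $z<w<x<y<c$, and $w<v$ for all $v \in X$.
\end{lemma}

{\bf Proof.}
By~(ii), $c$ has parent $y$ and no child, so its neighbors $x$ and $z$ are its ancestors.
Since $xy \in E(Q)$, the vertex $x$ is the parent of $y$, and hence $z<x<y<c$.
By~(iii), the $z,x$-path of $Q$ has an inner vertex in $S$, which can only be $w$. So $z<w<x$.

The vertices $u<w$ form a path that contains $z$ and avoids $S$, so none of them is in $X$.
As $Q$ is a DFS tree, every edge of $G$ leaving $D:=\{v:\, w \leq v\}$ ends in such a vertex $u$.
Since $X$ is connected and contains $x \in D$, we get $X \subseteq D \setminus \{w\}$.
\qed

\medskip

The next lemma is the heart of the proof.

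\begin{lemma}
\label{L4}
Let $F$ be a bad fragment with $T:=N(F)=\{a,b,s\}$, where $a$ is the parent of $b$ and $a \leq v$ for all $v \in F \cup T$.
Then $F$ contains a tip $c$ with
\[
x=s, \qquad y \in F, \qquad w \in \overline{F}, \qquad N(s)=\{c,y,w\}.
\]
Moreover, $w$ is the parent of $s$, and the edge $sw$ is contractible.
\end{lemma}

{\bf Proof.}
By Lemma~\ref{L2}, $F$ contains a tip, and as $r \notin F$, Lemma~\ref{L3} applies to all tips in $F$.
Choose a tip $c \in F$ for which the distance from $r$ to $z$ in $Q$ is largest. Then
\begin{equation}
\label{E3}
\text{$F \cap X$ contains no fragment.}
\end{equation}
Indeed, such a fragment would be bad and would contain a tip $c'$, with vertices $x',y',z',w'$, say.
Then $z' \in N(c') \subseteq X \cup S$, so $z<w \leq z'$ by Lemma~\ref{L3}, contrary to the choice of $c$.

The neighbors $x,y,z$ of $c$ lie in $F \cup T$. In particular, $a \leq z<w$.
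By Lemma~\ref{L3}, $w<v$ for all $v \in X \cup \{c,y\}$, so this set contains neither $a$ nor its child $b$.
The connected set $X$ contains $x \in F \cup T$, and $X \not\subseteq F$ by~(\ref{E3}). Therefore $X$ meets $T$, that is, $T \cap X=\{s\}$.
It follows that $y \notin T$, so $y \in F$.

As $a \notin X \cup S$, the set $S$ separates $s$ from $a$, and so $w \in \overline{F}$ by~(\ref{E1}).
Applying~(\ref{E2}) to $\overline{F}$ and to $F$, we obtain
\[
N(\overline{F} \cap X) \subseteq \{w,s\} \quad\text{and}\quad N(F \cap X) \subseteq \{c,y,s\}.
\]
Hence $\overline{F} \cap X$ is empty by $3$-connectivity, and $F \cap X$ is empty by~(\ref{E3}).
So $X=\{s\}$, which means $x=s$ and $N(s)=\{c,y,w\}$.
Since $w<s<y<c$, the parent of $s$ is $w$, and $sw$ is contractible by Lemma~\ref{L1}.
\qed

\section{DFS trees with at most one contractible edge}
\label{S4}

{\bf Proof of Theorem~\ref{T1}.}
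Let $Q$ be a DFS tree of $G \not\cong K_4$ with root $r$, and suppose that at most one edge of $Q$ is contractible.
An edge cannot meet two components of $G-T$, so for every $Q$-cut $T$ some component of $G-T$ is bad.
As $G-r$ is connected, $r$ has exactly one child $r'$, and $r' \leq v$ for all $v \neq r$.

We first show that $rr'$ is noncontractible. Suppose it is contractible, and let $b$ be a child of $r'$.
Then $r'b$ is noncontractible, so there is a $Q$-cut $T=\{r',b,s\}$. Let $F$ be a bad component of $G-T$.
Since $rr'$ is contractible, $r$ is neither in $T$ nor in $F$.
So Lemma~\ref{L4} applies with $a=r'$, and the edge from $s$ to its parent is a second contractible edge of $Q$, a contradiction.

Thus there is a vertex $s$ such that $\{r,r',s\}$ is a $Q$-cut.
For every such $s$, Lemma~\ref{L4} applies with $a=r$ and $b=r'$, and shows that the edge from $s$ to its parent is contractible. Consequently,
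\begin{equation}
\label{E4}
\text{there is exactly one vertex $s$ for which $\{r,r',s\}$ separates $G$.}
\end{equation}

Let $F$ be a bad component of $G-\{r,r',s\}$, and take $c,y,z,w$ from Lemma~\ref{L4}, so that $N(s)=\{c,y,w\}$ and $N(c)=\{s,y,z\}$.
All neighbors of the set $\overline{F} \setminus \{w\}$ are in $\{r,r',w\}$, so this set is empty by~(\ref{E4}).
Hence $N(w)=\{r,r',s\}$. The parent of $w$ must then be $r'$, and $z<w$ gives $z \in \{r,r'\}$.
Now all neighbors of the set $F \setminus \{c,y\}$ are in $\{r,r',y\}$, so this set is empty by~(\ref{E4}), too.

Therefore $V(G)$ is the union of the disjoint triangles $rr'w$ and $syc$, and we know the neighborhoods of $w$, $s$, and $c$.
The vertex $t$ in $\{r,r'\} \setminus \{z\}$ is adjacent to neither $s$ nor $c$, so it is adjacent to $y$, as its degree is at least $3$.
The two triangles and the matching $ws$, $zc$, $ty$ form a prism, and the only further edge that $G$ can have is $zy$.
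So $G$ is the prism or the prism with one edge added.
\qed

\medskip

The proof also shows that, for $G \not\cong K_4$, a DFS tree with fewer than two contractible edges is the path $rr'wsyc$, whose middle edge is contractible.
In particular, it recovers the theorem of~\cite{EMS} on DFS trees for the two exceptional graphs on six vertices as well.

\end{document}
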